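\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Mx}{M_{\rm max}}
\newcommand{\hx}{h_{\rm max}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Universality of maximizing measures]{Universality of maximizing measures for continuous functions on the Dyck-Motzkin shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shinoda, Takahasi and Yamamoto proved that on a Dyck-Motzkin shift the maximizing measures of a generic continuous function have zero entropy, while a dense set of functions have uncountably many fully supported Bernoulli maximizing measures. We show that the whole set of maximizing measures can be prescribed, together with the isomorphism type of each of its elements. For every function that is not maximized by both ergodic measures of maximal entropy, we determine exactly which families of fully supported measures arise from arbitrarily small perturbations. In particular, for a dense set of functions all ergodic maximizing measures are fully supported and Bernoulli and form a copy of any given compact metric space. We also show that zero entropy, although generic, is not prevalent. The key ingredient is a generator theorem for closed faces of simplices of invariant measures that remains valid at maximal entropy.
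\end{abstract}

\maketitle

\section{Introduction}

Given a continuous map of a compact metric space $X$ and a real continuous function $f$ on $X$, ergodic optimization asks which invariant measures give $f$ the largest average. Let $M(X)$ be the simplex of invariant Borel probability measures with the weak* topology, and let $C(X)$ be the space of real continuous functions with the supremum norm. Put
\[\hat f(\mu)=\int f{\rm d}\mu,\qquad \Lambda(f)=\max_{M(X)}\hat f,\qquad \Mx(f)=\{\mu\in M(X)\colon \hat f(\mu)=\Lambda(f)\}.\]
The set $\Mx(f)$ of {\it maximizing measures} is a closed face of $M(X)$, and every closed face is of this form (see \cite{IP84,Jen06}). One would like to know which faces are typical, and which occur close to a given function.

For systems with specification, a generic continuous function has a unique maximizing measure, and this measure has full support and zero entropy. This is due to Bousch and Jenkinson \cite{BJ02}, Br\'emont \cite{Bre08} and Morris \cite{Mor10}. In the opposite direction, Shinoda \cite{Shi18} found on any mixing Markov shift a dense set of functions with uncountably many fully supported ergodic maximizing measures of positive entropy. Results of both kinds were obtained for a class of intrinsically ergodic non-Markov shifts in \cite{STY1}.

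The $(M,N)$ Dyck-Motzkin shift $\Sigma_D$ consists of the legal sequences in $M\geq2$ pairs of brackets and $N\geq0$ neutral symbols. Its topological entropy is $\log k$, where
\[k=M+N+1.\]
By Krieger's argument \cite{Kri74} it has exactly two ergodic measures of maximal entropy, $\lambda_\alpha$ and $\lambda_\beta$, and both are Bernoulli. Shinoda, Takahasi and Yamamoto \cite[Theorem~A]{STY} proved:
\begin{itemize}
\item[(I)] for generic $f\in C(\Sigma_D)$, every measure in $\Mx(f)$ has zero entropy;
\item[(II)] for a dense set of $f\in C(\Sigma_D)$, the set $\Mx(f)$ contains uncountably many fully supported Bernoulli measures.
\end{itemize}
Their proof of (II) applies the Bishop-Phelps theorem to a path of ergodic measures. It finds a part of $\Mx(f)$ and gives no control over the rest. In this paper we prescribe all of $\Mx(f)$.

\subsection{Prescribing the maximizing measures}
By a {\it face} we mean a non-empty closed face of $M(Y)$, where $Y$ is a two-sided subshift over a finite alphabet of any size. Each $\Mx(f)$ with $f\in C(\Sigma_D)$ is a face, so there are no other candidates to consider. Two faces $F$, $G$ are {\it isomorphic} if there is an affine homeomorphism $\theta\colon F\to G$ such that $\nu$ and $\theta(\nu)$ define isomorphic measure-preserving systems for every $\nu\in F$. This is Downarowicz's equivalence of assignments \cite{Dow06,Dow08}.

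Let $h(\nu)$ be the entropy of $\nu$, and put
\[h(F)=\max_{\nu\in F}h(\nu),\qquad \hx(f)=h(\Mx(f)).\]
A face $F$ is {\it $k$-admissible} if:
\begin{itemize}
\item[(A1)] $F$ contains no $CO$-measure (invariant measure on a periodic orbit);
\item[(A2)] $h(F)\leq\log k$;
\item[(A3)] $F$ contains at most one measure of entropy $\log k$, and such a measure is Bernoulli.
\end{itemize}
Let $\mathscr D_F$ be the set of $g\in C(\Sigma_D)$ such that $\Mx(g)$ is isomorphic to $F$ and consists of fully supported measures. Finally let
\[\mathscr C=\{f\in C(\Sigma_D)\colon\lambda_\alpha,\lambda_\beta\in\Mx(f)\}.\]
This is a closed convex cone lying in a closed hyperplane.

\begin{thmA}
Let $\Sigma_D$ be a Dyck-Motzkin shift and let $F$ be a face.
\begin{itemize}
\item[(a)] If $F$ is $k$-admissible, then
\[\overline{\mathscr D_F}=\{f\in C(\Sigma_D)\colon \hx(f)\geq h(F)\}.\]
\item[(b)] If $F$ is not $k$-admissible, then $\overline{\mathscr D_F}\subset\mathscr C$, and $\mathscr D_F$ is empty unless $F$ has exactly two ergodic measures of entropy $\log k$.
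\end{itemize}
In particular, $\mathscr D_F$ is dense if and only if $F$ contains no $CO$-measure and $h(F)=0$.
\end{thmA}

Thus for $f\notin\mathscr C$ and for every face $F$, the theorem decides whether $f\in\overline{\mathscr D_F}$. The case it leaves undecided is that of a function in $\mathscr C$ and a face with two ergodic measures of entropy $\log k$. We do not classify this case. We do show in Section~\ref{two} that the natural extension of (a), with two Bernoulli measures allowed in (A3), is false. In fact the answer there is not determined by the isomorphism types of the ergodic measures in $F$.

The next result sharpens both (I) and (II). Following \cite{HSY92}, a Borel set in $C(\Sigma_D)$ is {\it shy} if some compactly supported Borel probability measure vanishes on all its translates. It is {\it prevalent} if its complement is shy.

\begin{thmB}
Let $\Sigma_D$ be a Dyck-Motzkin shift.
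\begin{itemize}
\item[(a)] A generic $f\in C(\Sigma_D)$ has a unique maximizing measure, which is fully supported, weakly mixing, rigid and of zero entropy.
\item[(b)] Let $Z$ be a non-empty compact metric space. For a dense set of $f\in C(\Sigma_D)$, the ergodic maximizing measures form a set homeomorphic to $Z$, and all of them are fully supported, Bernoulli and isomorphic to one another.
\item[(c)] For every non-empty open set $\mathscr U\subset C(\Sigma_D)$ there is a fully supported Bernoulli measure $\mu$ such that $\{f\in\mathscr U\colon\Mx(f)=\{\mu\}\}$ is not shy. In particular, the generic property {\rm (I)} is not prevalent.
\end{itemize}
\end{thmB}

Part (c) should be compared with two positive results. Uniqueness of the maximizing measure is prevalent \cite{Mor21}, and for Lipschitz functions on subshifts of finite type a periodic maximizing measure is prevalent \cite{HKL26}.

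Theorem~A(a) is proved in three steps. As in \cite{Kri74,STY}, we pass from $\Sigma_D$ to one of two full shifts on $k$ symbols. There we place a copy of $F$ in a prescribed small open set of measures. We then lift the copy to $\Sigma_D$ and use Edwards's separation theorem to make it the maximizing set of a nearby function. Most of the work is in the second step.

\subsection{Embedding faces into the full shift}
That step is the following theorem, in which $k\geq2$ is any integer.

\begin{thmC}
Let $X$ be the full shift on $k$ symbols. A face $F$ is isomorphic to a face of $M(X)$ consisting of fully supported measures if and only if $F$ is $k$-admissible. In that case, such a copy of $F$ can be found in every neighborhood of every $\mu\in M(X)$ with $h(\mu)\geq h(F)$.
\end{thmC}

For a single measure of entropy below $\log k$ this is a form of Krieger's generator theorem \cite{Kri70}; see \cite{QS16,CM21} for versions with full support. If $F$ is the whole simplex of an aperiodic subshift and $h(F)<\log k$, then Krieger's embedding theorem \cite{Kri82} gives a copy of $F$, though not one with full support. Downarowicz \cite{Dow08} showed that aperiodic faces are isomorphic to the simplices of minimal Cantor systems, and generators for whole topological systems are studied in \cite{BD19}. Hou, Lin and Tian \cite{HLT26} use faces spanned by compact sets of ergodic measures to prescribe entropy spectra.

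The closest result is Hochman's Borel generator theorem, \cite{Hoc13} and \cite[Corollary~1.2]{Hoc19}, which has the same conditions (A1)--(A3). It gives a Borel map on measures. We need this map to be weak* continuous, since a set of maximizing measures is closed. The main difficulty lies at a measure of entropy $\log k$, near which there is no uniform amount of spare entropy to code with.

We use three classical ideas: the Baire category approach of Burton and Rothstein (see \cite{BKS00}), the marriage lemma as in Ornstein's work \cite{Orn74}, and marker sets as in \cite{Kri82}. We combine them with an isoperimetric estimate. It repairs a loss of entropy $\delta$ at a cost $O(\delta^{1/3})$, however little spare entropy there is.

Section~2 contains preliminaries. Section~3 constructs the embeddings for Theorem~C. Section~4 completes the proofs of the three theorems and discusses faces with two ergodic measures of maximal entropy.

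\section{Preliminaries}
We fix notation in Section~\ref{not}. In Sections~\ref{dyck} and \ref{transport} we recall the Dyck-Motzkin shift and lift faces to it from full shifts. Sections~\ref{count} and \ref{match} contain two combinatorial lemmas.

\subsection{Basic terms and notation}\label{not}
The left shift is denoted by $\sigma$. Intervals of indices are intervals of integers, and $[u]$ is the cylinder on which the word $u$ starts at position $0$. On the invariant measures of a subshift we use the metric
\[\dist(\mu,\mu')=\sum_{j\geq1}2^{-j}|\mu[u_j]-\mu'[u_j]|\leq1,\]
where $u_1,u_2,\dots$ lists all words. The entropy function is affine and upper semicontinuous. For a word $w$, let $\E_w$ be the $CO$-measure of the periodic point $w^\infty$.

A measure is {\it Bernoulli} if it is isomorphic to a non-trivial i.i.d.\ process. We use the following theorems from \cite{Orn74}. Non-trivial factors of i.i.d.\ processes, mixing finite Markov chains of positive entropy, and products of two Bernoulli measures are Bernoulli. Bernoulli measures of equal entropy are isomorphic.

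We also use two standard facts on faces.
\begin{itemize}
\item[(F1)] A probability measure on $M(Y)$ whose barycenter lies in a face $F$ is carried by $F$. Indeed, conditioning on small balls about a point of its support gives barycenters in $F$ that converge to this point. In particular, almost all ergodic components of an element of $F$ lie in $F$.
\item[(F2)] Conversely, a non-empty compact convex subset of $M(Y)$ that contains almost all ergodic components of each of its elements is a face. This follows from the uniqueness of the ergodic decomposition. It applies to the closed convex hull of a compact set of ergodic measures.
\end{itemize}

Let $A=\{0,\dots,k-1\}$ and $X=A^\Z$, and let $\lambda$ be the uniform i.i.d.\ measure on $X$. On $A^n$ we use the normalized Hamming distance $d$. Put
\[\kappa(t)=-t\log t-(1-t)\log(1-t)+t\log k\quad(0\leq t\leq1/2),\]
and $\kappa(t)=\log 2k$ for $t>1/2$. A closed ball of radius $t$ in $A^n$ has at most $e^{\kappa(t)n}$ elements.

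\subsection{The Dyck-Motzkin shift}\label{dyck}
The alphabet $D$ consists of the left brackets $D_\alpha=\{\alpha_1,\dots,\alpha_M\}$, the right brackets $D_\beta=\{\beta_1,\dots,\beta_M\}$, and a set $D_0$ of $N$ neutral symbols. In a sequence $x$, a left bracket at $i$ is {\it matched} with the least $j>i$, if there is one, such that $x_i\cdots x_j$ has equally many left and right brackets. A right bracket at $j$ is matched if and only if some word $x_i\cdots x_j$ has at least as many left as right brackets. The shift $\Sigma_D$ is the set of $x\in D^\Z$ in which every matched pair has the form $(\alpha_r,\beta_r)$. This agrees with the monoid definition in \cite{STY}.

Consider the two full shifts on $k$ symbols
\[\Sigma_\alpha=(D_\alpha\cup D_0\cup\{\beta\})^\Z,\qquad\Sigma_\beta=(\{\alpha\}\cup D_0\cup D_\beta)^\Z.\]
Let $\phi_\alpha\colon\Sigma_D\to\Sigma_\alpha$ erase the indices of the right brackets, and let $\phi_\beta\colon\Sigma_D\to\Sigma_\beta$ erase those of the left brackets. Let $K_\alpha\subset\Sigma_\alpha$ be the set of sequences whose right brackets are all matched. Let $K_\beta\subset\Sigma_\beta$ be the set of sequences whose left brackets are all matched. For $\mu$ in $M(\Sigma_\alpha)$ and in $M(\Sigma_\beta)$ respectively, put
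\[\tau_\alpha(\mu)=\mu\{y_0\in D_\alpha\}-\mu[\beta],\qquad\tau_\beta(\mu)=\mu\{y_0\in D_\beta\}-\mu[\alpha].\]

\subsection{Transport of faces}\label{transport}
The first lemma is essentially contained in \cite{Kri74} and \cite{STY}.

\begin{lemma}\label{lift}
Let $\gamma\in\{\alpha,\beta\}$ and $\mu\in M(\Sigma_\gamma)$.
\begin{itemize}
\item[(a)] If $\mu$ is ergodic and $\tau_\gamma(\mu)\geq0$, then $\mu(K_\gamma)=1$.
\item[(b)] If $\mu(K_\gamma)=1$, then exactly one $\tilde\mu\in M(\Sigma_D)$ satisfies $\phi_{\gamma*}\tilde\mu=\mu$. This {\it lift} is isomorphic to $\mu$, and it is fully supported if $\mu$ is.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry let $\gamma=\alpha$. Let $p$ be the probability that position $0$ holds an unmatched right bracket. If $i<j$ are two such positions, then $y_{i+1}\cdots y_j$ has more right than left brackets. So if $\mu$ is ergodic and $p>0$, the ergodic theorem gives $\tau_\alpha(\mu)\leq-p<0$. This proves (a).

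A point of $K_\alpha$ has exactly one preimage, obtained by giving each right bracket the index of its partner. This gives the unique lift and the isomorphism. Any word $v$ of $\Sigma_D$ can be extended to the left to a word $v'$ in which all right brackets are matched. Then $\phi_\alpha^{-1}[\phi_\alpha(v')]=[v']$, so $\tilde\mu[v]\geq\mu[\phi_\alpha(v')]$.
\end{proof}

If $\tilde\mu\in M(\Sigma_D)$ is ergodic, then $\tau_\alpha(\phi_{\alpha*}\tilde\mu)=-\tau_\beta(\phi_{\beta*}\tilde\mu)$. Hence $\tilde\mu$ is the lift of an ergodic measure with $\tau_\gamma\geq0$ for some $\gamma$. The uniform measure on $\Sigma_\gamma$ has $\tau_\gamma=(M-1)/k>0$, and its lift is $\lambda_\gamma$. This recovers the description of the measures of maximal entropy given in Section~1.

\begin{lemma}\label{trans}
Let $\tilde\mu\in M(\Sigma_D)$ be ergodic and let $\mathcal V$ be an open neighborhood of $\tilde\mu$. There are $\gamma\in\{\alpha,\beta\}$ and an open set $\mathcal U\subset M(\Sigma_\gamma)$ such that:
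\begin{itemize}
\item[(a)] $\mathcal U$ contains a measure $\mu$ with $h(\mu)>0$ and $h(\mu)\geq h(\tilde\mu)$;
\item[(b)] if $G\subset\mathcal U$ is a face of fully supported measures, then $\phi_{\gamma*}^{-1}(G)$ is a face of fully supported measures that lies in $\mathcal V$ and is isomorphic to $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\gamma$ so that $\mu_0=\phi_{\gamma*}\tilde\mu$ has $\tau_\gamma(\mu_0)\geq0$. By Lemma~\ref{lift}, the compact set $\phi_{\gamma*}(M(\Sigma_D)\setminus\mathcal V)$ does not contain $\mu_0$. Let $\mathcal U$ be the intersection of its complement with $\{\tau_\gamma>0\}$. Moving $\mu_0$ slightly along the segment towards the uniform measure gives (a).

For (b), the set $\phi_{\gamma*}^{-1}(G)$ is a closed face contained in $\mathcal V$. By (F1) and Lemma~\ref{lift}(a), every measure in $G$ is carried by $K_\gamma$. Now Lemma~\ref{lift}(b) gives the remaining claims.
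\end{proof}

\subsection{Codes and loss of entropy}\label{count}
Let $B$ be a finite alphabet and $Y=B^\Z$. A {\it code} is a Borel map $P\colon Y\to A$. It defines an equivariant map $\pi_P\colon Y\to X$ by $(\pi_Py)_i=P(\sigma^iy)$. We write $P_*\nu$ for the image of $\nu$ under $\pi_P$, and put
\[L_P(\nu)=h(\nu)-h(P_*\nu)\geq0.\]
Fano's inequality gives
\begin{equation}\label{fano}
|L_P(\nu)-L_Q(\nu)|\leq\kappa(\nu\{P\neq Q\}).
\end{equation}
For a continuous code $P$ and $w\in B^n$, let $P(w)=(\pi_Pw^\infty)_{[0,n)}$. Then $\E_{P(w)}=P_*\E_w$. For $S\subset M(Y)$ put
\[W_n(S)=\{w\in B^n\colon\E_w\in S\}.\]

\begin{lemma}\label{counting}
Let $P$ be a continuous code. Then $L_P$ is upper semicontinuous on $M(Y)$. If $S\subset M(Y)$ is compact and $L_P<a$ on $S$, then for large $n$ the map $w\mapsto P(w)$ is at most $e^{an}$-to-one on $W_n(S)$. In particular, if $h<a$ on $S$ then $\#W_n(S)\leq e^{an}$ for large $n$.
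\end{lemma}
\begin{proof}
Put $\xi_m(y)=y_{[0,m)}$ and $\zeta_m(y)=(\pi_Py)_{[0,m)}$. The conditional entropy $H_\nu(\xi_m|\zeta_m)$ is continuous in $\nu$ and subadditive in $m$, and $m^{-1}H_\nu(\xi_m|\zeta_m)\to L_P(\nu)$. So $L_P$ is an infimum of continuous functions.

For $\nu\in S$ we can therefore choose $m$, a number $a'<a$, and positive probability vectors $q(\cdot|x)$ on $B^m$, indexed by $x\in A^m$, such that $\varphi=-\log q(\xi_m|\zeta_m)$ satisfies $\hat\varphi(\nu)<ma'$. Finitely many open sets $\{\hat\varphi<ma'\}$ of this kind cover $S$. It suffices to count the words in one of them.

If $\hat\varphi(\E_w)<ma'$, then, since $\varphi\geq0$, there is $j\in[0,m)$ with
\[\prod_{\substack{0\leq i\leq n-m\\ i\equiv j\bmod m}}q\bigl(w_{[i,i+m)}\,\big|\,P(w)_{[i,i+m)}\bigr)>e^{-a'n}.\]
Fix $j$ and replace $P(w)$ by a fixed word $x\in A^n$. The sum of these products over all $w\in B^n$ is then at most $(\#B)^{2m}$. So at most $m(\#B)^{2m}e^{a'n}$ of our words have $P(w)=x$. The last assertion is the case of a constant code.
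\end{proof}

\subsection{A matching lemma}\label{match}
We need two inequalities.
\begin{itemize}
\item {\it Loomis-Whitney} \cite{LW49}. If $Z$ is a subset of a product of $m$ finite sets and ${\rm pr}_j$ omits the $j$th factor, then $(\#Z)^{m-1}\leq\prod_j\#{\rm pr}_j(Z)$.
\item {\it Bounded differences} \cite{McD89}. Suppose a function of $n$ independent variables changes by at most $c$ when one variable changes. Then it deviates from its mean by $t$ or more in a given direction with probability at most $\exp(-2t^2/(nc^2))$.
\end{itemize}

\begin{lemma}\label{matching}
Let $0<\delta\leq1$, $\chi>0$ and $0\leq s\leq\delta$, with $\kappa(s)\leq\min\{\delta,\chi/2\}$. The following holds for large $n$. Let $W$ be a set with $\#W\leq k^ne^{-\chi n}$, and let $x\colon W\to A^n$ be at most $e^{\delta n}$-to-one. Let $\mathcal N\subset A^n$ meet every closed ball of radius $s$. Then there is an injection $c\colon W\to\mathcal N$ with $d(c(w),x(w))\leq3\delta^{1/3}$ for all $w\in W$.
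\end{lemma}
\begin{proof}
Put $r=2\delta^{1/3}$, and let $Z^r$ denote the closed $r$-neighborhood of $Z\subset A^n$. We claim that for large $n$ every non-empty $Z$ satisfies
\begin{equation}\label{iso}
\#Z^r\geq\min\{e^{2\delta n}\#Z,\ k^n/2\}.
\end{equation}
Let $m=\lceil\delta^{-1/3}\rceil\leq2\delta^{-1/3}$ and $p=k^{-n}\#Z$.

Suppose $p\leq e^{-2\delta mn}$. Divide $[0,n)$ into $m$ intervals of length at most $\lceil n/m\rceil\leq rn$. By the Loomis-Whitney inequality, for one of these intervals the words that agree with an element of $Z$ outside it have density at least $p^{1-1/m}\geq e^{2\delta n}p$. These words lie in $Z^r$.

Suppose $p>e^{-2\delta mn}$. Let $\bar d$ be the mean of $d(\cdot,Z)$ over $A^n$. The bounded differences inequality gives $p\leq e^{-2\bar d^2n}$, so $\bar d\leq\sqrt{\delta m}\leq\sqrt2\,\delta^{1/3}$. A second application shows that $d(\cdot,Z)\leq r$ on at least half of $A^n$ when $n$ is large. This proves \eqref{iso}.

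Now let $\emptyset\neq S\subset W$ and $Z=x(S)$. By \eqref{iso},
\[\#Z^r\geq\min\{e^{\delta n},\,e^{\chi n}/2\}\,\#S\geq e^{\kappa(s)n}\#S.\]
The balls of radius $s$ about the points of $\mathcal N\cap Z^{r+s}$ cover $Z^r$. Hence $\#(\mathcal N\cap Z^{r+s})\geq\#S$. Since $r+s\leq3\delta^{1/3}$, Hall's marriage theorem gives $c$.
\end{proof}

The distance moved in Lemma~\ref{matching} does not depend on $\chi$. This is what allows us to reach maximal entropy.

\section{On the abundance of generating codes}
This section provides the embeddings for Theorem~C. In Section~\ref{precise} we state the result and introduce a complete space of codes. In Section~\ref{pre} we build codes from maps of words. In Section~\ref{repair} we remove their loss of entropy, and in Section~\ref{decode} we make them approximately invertible. The proof is completed in Section~\ref{pfprop}.

\subsection{A precise statement}\label{precise}
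The simplex of a subshift is a face of the simplex of a full shift. So throughout this section we may fix a $k$-admissible face $F\subset M(Y)$ with $Y=B^\Z$.

\begin{prop}\label{main}
Let $\mathcal U\subset M(X)$ be an open set containing a measure $\mu$ with $h(\mu)\geq h(F)$. There is a code $P$ such that $P_*$ is an isomorphism from $F$ onto a face that lies in $\mathcal U$ and consists of fully supported measures.
\end{prop}

If $h(F)=\log k$, we speak of the {\it critical case}. Then $F$ has a unique measure $\nu_0$ of entropy $\log k$, and it is Bernoulli. We fix a code $P_0$ such that $\pi_{P_0}$ is an isomorphism from $\nu_0$ to $\lambda$. The code $P_0$ can be approximated in $\nu_0$-measure by continuous codes.

The letter $V$ will denote an open neighborhood of $\nu_0$ in $M(Y)$. {\it If $h(F)<\log k$, we take $V=\emptyset$ and omit all terms and conditions that involve $\nu_0$ or $P_0$.} In both cases, upper semicontinuity of entropy gives for each $V$ a number $\chi>0$ such that
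\begin{equation}\label{gap}
h<\log k-\chi\ \text{ on }O\setminus V\text{ for all sufficiently small neighborhoods $O$ of }F.
\end{equation}

For codes $P$, $Q$ put
\[\rho(P,Q)=\sup_{\nu\in F}\nu\{P\neq Q\},\]
and identify codes at distance zero. By the Borel-Cantelli lemma this metric is complete. Let $\mathscr P$ be the closure of the set of continuous codes. It has the following properties.
\begin{itemize}
\item[(P1)] For a clopen set $E\subset Y\times X$, the number $\nu\{y\colon(y,\pi_Py)\in E\}$ is Lipschitz in $P$, uniformly in $\nu\in F$. It is continuous in $\nu\in M(Y)$ when $P$ is continuous. Hence it is jointly continuous on $\mathscr P\times F$, and so is $P_*\nu$.
\item[(P2)] For $P\in\mathscr P$, the set $P_*F$ is a face. It is compact and convex by (P1). Suppose $P_*\nu=t\mu_1+(1-t)\mu_2$ with $\nu\in F$ and $0<t<1$. The density $\varphi$ of $\mu_1$ with respect to $P_*\nu$ is invariant and at most $1/t$. So $\nu_1=(\varphi\circ\pi_P)\nu$ lies in $F$, and $P_*\nu_1=\mu_1$.
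\end{itemize}
Define
\[\Delta(P)=\sup_{\nu\in F}L_P(\nu)+\nu_0\{P\neq P_0\},\qquad\mathscr P_0=\{P\in\mathscr P\colon\Delta(P)=0\}.\]
By \eqref{fano}, $\Delta$ is continuous, so $\mathscr P_0$ is complete. We will show that the required codes are generic in a non-empty open subset of $\mathscr P_0$.

\subsection{Preliminary lemmas}\label{pre}

\begin{lemma}\label{tower}
For each $n$ there is a clopen set $C_n\subset Y$ such that the sets $\sigma^iC_n$, $0\leq i<n$, are disjoint and $n\nu(C_n)\geq1-1/n$ for all $\nu\in F$.
\end{lemma}
\begin{proof}
Put $T=2n^2$. By (A1) the measures in $F$ have no atoms. By Dini's theorem, the finite set of points of period at most $T$ has a clopen neighborhood $U$ with $\sup_F\nu(U)\leq1/(2n)$. Cover $Y\setminus U$ by clopen sets $E_1,\dots,E_s$ with $E_j\cap\sigma^iE_j=\emptyset$ for $0<i\leq T$. Define
\[C^0=\emptyset,\qquad C^j=C^{j-1}\cup\Bigl(E_j\setminus\bigcup_{|i|\leq T}\sigma^iC^{j-1}\Bigr).\]
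The clopen set $C=C^s$ has return times greater than $T$, and $\bigcup_{|i|\leq T}\sigma^iC\supset Y\setminus U$. By invariance, $\bigcup_{i=0}^{2T}\sigma^iC$ has measure at least $1-1/(2n)$ for every $\nu\in F$.

This union splits into clopen columns over $C$, whose heights are the return times truncated at $2T+1$. Cut each column into pieces of height $n$, discarding fewer than $n$ levels. The discarded measure is at most $n\nu(C)\leq1/(2n)$. Let $C_n$ be the union of the bases of the pieces.
\end{proof}

For $\nu\in F$ and $w\in B^n$ put $\nu^n(w)=n\nu(C_n\cap[w])$. These weights have total mass between $1-1/n$ and $1$. A map $c\colon B^n\to A^n$ defines a continuous code $Q_c$ by
\[Q_c(\sigma^iy)=c(y_{[0,n)})_i\quad(y\in C_n,\ 0\leq i<n),\]
and $Q_c=0$ elsewhere. From now on, $o(1)$ denotes a term that tends to $0$ as $n\to\infty$, uniformly in $\nu\in F$.

\begin{lemma}\label{block}
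Let $c=c_n\colon B^n\to A^n$ be any sequence of maps, and let $O$ be a neighborhood of $F$.
\begin{itemize}
\item[(a)] We have $\nu^n(W_n(O))=1-o(1)$, and $\nu_0^n(W_n(V))\to1$.
\item[(b)] For each continuous code $P$ and each word $u$,
\begin{align*}
\nu\{Q_c\neq P\}&=\sum_w\nu^n(w)\,d(c(w),P(w))+o(1),\\
(Q_c)_*\nu[u]&=\sum_w\nu^n(w)\,\E_{c(w)}[u]+o(1).
\end{align*}
In particular, if $c(w)=P(w)$ on $W_n(V)$, then $\nu_0\{Q_c\neq P\}\to0$.
\item[(c)] If $c$ is at most $e^{an}$-to-one on $W_n(O)$ for large $n$, then $L_{Q_c}(\nu)\leq a+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The two formulas in (b) follow by counting levels in the tower. The errors come only from the complement of the tower and from a bounded number of levels at its two ends. In the same way, $\nu[v]=\sum_w\nu^n(w)\E_w[v]+o(1)$ for each word $v$ over $B$.

For (a), take any sequence $\nu_n\in F$, and consider the measures on $M(Y)$ that put mass $\nu_n^n(w)$ at $\E_w$. Each of their limit points is a probability measure with barycenter in $F$, so it is carried by $F$ by (F1). This gives the first assertion. The second follows from the same argument for the face $\{\nu_0\}$.

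For (c), number the elements of each fiber of $c|_{W_n(O)}$. Let $C'$ be the set of $y\in C_n$ with $y_{[0,n)}\in W_n(O)$. Define a finite-valued function $I$ on $Y$, with disjoint ranges in the following three cases. On $C'$, let $I(y)$ be the number of $y_{[0,n)}$. On $\sigma^iC'$ with $0<i<n$, let $I=*$. Elsewhere let $I(y)=y_0$.

The processes defined by $Q_c$ and $I$ together determine $y$, so $L_{Q_c}(\nu)\leq H_\nu(I)$. By (a), $\nu\{I=*\}=1-o(1)$. Therefore $H_\nu(I)\leq an\,\nu(C')+o(1)\leq a+o(1)$.
\end{proof}

\begin{lemma}\label{first}
Let $\mu\in M(X)$ be ergodic with $h(\mu)\geq h(F)$, and let $\e>0$. There is a continuous code $Q$ with $\Delta(Q)<\e$ and $\dist(Q_*\nu,\mu)<\e$ for all $\nu\in F$.
\end{lemma}
\begin{proof}
Put $a=\e/5$ and $Z_n=\{x\in A^n\colon\dist(\E_x,\mu)<a\}$. By the ergodic theorem and the Shannon-McMillan theorem, $\#Z_n\geq e^{(h(\mu)-a)n}$ for large $n$. Take a compact neighborhood $O$ of $F$ on which $h<h(F)+a$. By Lemma~\ref{counting}, there is a map $c\colon B^n\to Z_n$ that is at most $\lceil e^{2an}\rceil$-to-one on $W_n(O)$.

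In the critical case $\mu=\lambda$. Choose a continuous code $P$ with
\[\nu_0\{P\neq P_0\}<a,\qquad L_P(\nu_0)<a,\qquad\dist(P_*\nu_0,\lambda)<a.\]
Choose $V$ so that the last two inequalities hold for all measures in $\overline V$. Redefine $c(w)=P(w)$ on $W_n(V)$. Then $c$ still takes values in $Z_n$.

In both cases $c$ is at most $e^{3an}$-to-one on $W_n(O)$ for large $n$, by Lemma~\ref{counting}. Lemma~\ref{block} gives $\Delta(Q_c)\leq4a+o(1)$ and $\dist((Q_c)_*\nu,\mu)\leq a+o(1)$.
\end{proof}

\subsection{Removing the loss of entropy}\label{repair}

\begin{lemma}\label{correct}
If $P\in\mathscr P$ and $\Delta(P)<\delta\leq1$, then there is $Q\in\mathscr P_0$ with $\rho(P,Q)\leq9\delta^{1/3}$.
\end{lemma}
\begin{proof}
We first show that if $P$ is continuous, then there are continuous codes within $4\delta^{1/3}$ of $P$ for which $\Delta$ is arbitrarily small. Let $a>0$. In the critical case choose a continuous code $P'$ with
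\[\nu_0\{P'\neq P_0\}<a,\qquad\nu_0\{P'\neq P\}<\delta,\qquad L_{P'}(\nu_0)<a.\]
Choose $V$ so that the last two inequalities hold for all measures in $\overline V$. In both cases take $\chi$ as in \eqref{gap}, and a compact neighborhood $O$ of $F$ that satisfies \eqref{gap} and on which $L_P<\delta$.

For large $n$ define $c\colon B^n\to A^n$ as follows.
\begin{itemize}
\item On $W_n(V)$ put $c(w)=P'(w)$. Here $d(c(w),P(w))=\E_w\{P'\neq P\}<\delta$.
\item On $W_n(O\setminus V)$ let $c$ be an injection with $d(c(w),P(w))\leq3\delta^{1/3}$. It exists by Lemmas~\ref{counting} and \ref{matching}, with $s=0$ and $\mathcal N=A^n$.
\item Elsewhere put $c(w)=P(w)$.
\end{itemize}
By Lemma~\ref{counting}, $c$ is at most $(e^{an}+1)$-to-one on $W_n(O)$. Lemma~\ref{block} gives $\rho(P,Q_c)\leq3\delta^{1/3}+o(1)$ and $\Delta(Q_c)\leq3a+o(1)$. This proves the claim.

For general $P$, choose a continuous code $Q_0$ with $\rho(P,Q_0)\leq\delta^{1/3}$ and $\Delta(Q_0)<\delta$. The claim gives continuous codes $Q_j$ with
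\[\Delta(Q_j)<8^{-j}\delta,\qquad\rho(Q_j,Q_{j+1})\leq4\cdot2^{-j}\delta^{1/3}.\]
Their limit is the required code.
\end{proof}

\subsection{Approximate decoding}\label{decode}
Blocks that look like $\nu_0$ will be decoded with an approximation of $\pi_{P_0}^{-1}$. All other typical blocks leave some spare entropy, and we write them in an error-correcting code. The error correction is needed so that decoding survives a final application of Lemma~\ref{correct}.

\begin{lemma}\label{generate}
Let $P\in\mathscr P_0$, and suppose $P_*F$ does not contain the point mass $\E_0$ at $0^\infty$. Let $u$ be a non-empty word over $A$, and let $0<\e<1/4$. There are $Q\in\mathscr P_0$ with $\rho(P,Q)<5\e$ and a continuous map $\Psi\colon X\to B$ such that
\[\nu\{y\colon\Psi(\pi_Qy)\neq y_0\}<6\e\quad\text{and}\quad Q_*\nu[u]>0\quad\text{for all }\nu\in F.\]
\end{lemma}
\begin{proof}
{\it Step 1: constants.} In the critical case $P=P_0$ $\nu_0$-a.e., and $\pi_{P_0}$ is an isomorphism onto $\lambda$. By (P1) we can therefore choose $V$ and a map $\Psi_0\colon X\to B$ depending only on the coordinates in some interval $[-R,R]$, such that
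\begin{equation}\label{nearV}
\nu\{y\colon\Psi_0(\pi_Py)\neq y_0\}<\e\quad\text{and}\quad P_*\nu[u]>k^{-|u|}/2
\end{equation}
for all $\nu\in F\cap\overline V$. Otherwise let $R=0$ and let $\Psi_0$ be constant.

Take $\chi$ as in \eqref{gap} and put $\delta=\e^3$. Choose $b\in(0,\delta/5)$ with $\kappa(5b)\leq\min\{\delta,\chi/2\}$. By (P2), no measure in $P_*F$ has an atom at $0^\infty$. So by Dini's theorem there is $m$ with
\begin{equation}\label{zeros}
P_*\nu[0^m]<b/2
\end{equation}
for all $\nu\in F$. Put $p=(b/k)^{|u|}/4$, and choose $\eta>0$ with
\[\eta<\e b^2/4,\qquad m\eta<b/4,\qquad(2R+1)\eta<\e,\qquad|u|\eta<p.\]
Put $a=(\e\eta/20)^3<\delta$.

By (P1) and compactness there is a continuous code $P'$ with $\rho(P,P')<\e$ and $\Delta(P')<a/4$, for which \eqref{nearV} holds on $F\cap\overline V$ and \eqref{zeros} holds on $F$. Choose a compact neighborhood $O$ of $F$ that satisfies \eqref{gap} and the following conditions:
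\begin{itemize}
\item $L_{P'}<a/4$ on $O$;
\item \eqref{zeros} holds for $P'$ on $O$;
\item \eqref{nearV} holds for $P'$ on $O\cap\overline V$.
\end{itemize}
From now on $n$ is large compared with all these data.

\smallskip
{\it Step 2: a template.} Put $\ell=\lfloor bn\rfloor$. We claim that there are $J\subset[0,n)$ and $t\colon J\to A$ with these properties.
\begin{itemize}
\item[(T1)] $\#J\leq4bn$. The first $\ell$ and the last $\ell$ positions belong to $J$, and $t=0$ on them.
\item[(T2)] For each $0<j\leq(1-2\e)n$, there are at least $\eta n$ indices $i$ with $i,i+j\in J$ and $t_i\neq t_{i+j}$.
\item[(T3)] The word $u$ occurs in $t$ at least $pn$ times.
\end{itemize}
Fix the two end segments as in (T1). Put each other position into $J$ independently with probability $b$, and give it a uniformly random letter. The mean of $\#J$ is at most $3bn$. The mean count in (T2) is at least $(n-2\ell-j)b^2/2\geq\e b^2n/2>2\eta n$. The mean count in (T3) is at least $2pn$. By the bounded differences inequality, each of these $O(n)$ requirements fails with probability exponentially small in $n$, uniformly in $j$. The claim follows.

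Let $\mathcal N$ be a maximal set of words in $A^n$ that agree with $t$ on $J$ and have mutual distances at least $\eta$. Every word is within $4b+\eta\leq5b$ of $\mathcal N$.

\smallskip
{\it Step 3: the code.} Put $W=W_n(O\setminus V)$. By Lemmas~\ref{counting} and \ref{matching}, with $s=5b$, there is an injection $c\colon W\to\mathcal N$ with $d(c(w),P'(w))\leq3\e$. Put $c(w)=P'(w)$ for $w\notin W$.

The map $c$ is at most $e^{an/2}$-to-one on $W_n(O)$. Lemma~\ref{block} gives $\rho(P',Q_c)\leq3\e+o(1)$ and $\Delta(Q_c)\leq3a/4+o(1)<a$. By Lemma~\ref{correct} there is $Q\in\mathscr P_0$ with
\begin{equation}\label{close}
\rho(Q,Q_c)<\e\eta/2.
\end{equation}
In particular $\rho(P,Q)<5\e$.

For $y\in C_n$ write $w=y_{[0,n)}$ and $z=\pi_Qy$. Call $y$ {\it good} if $w\in W_n(O)$ and $d(z_{[0,n)},c(w))<\eta/2$. By \eqref{close}, Markov's inequality and Lemma~\ref{block}(a),
\begin{equation}\label{good}
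n\,\nu\{y\in C_n\colon y\text{ is good}\}\geq1-\e-o(1).
\end{equation}

\smallskip
{\it Step 4: the decoder.} A {\it reading} of $z\in X$ at position $i$ is a pair $(j,v)\in\Z\times W$ with
\[\e n\leq i-j<(1-\e)n\quad\text{and}\quad d(z_{[j,j+n)},c(v))<\eta/2.\]
If $z$ has exactly one reading $(j,v)$ at $0$, put $\Psi(z)=v_{-j}$. Otherwise put $\Psi(z)=\Psi_0(z)$. This map is continuous. Let $y$ be good and let $\e n\leq i<(1-\e)n$.

Suppose first that $w\in W$. Then $(0,w)$ is a reading at $i$. Let $(j,v)$ be any reading at $i$, so that $|j|<(1-2\e)n$. If $j\neq0$, then by (T2) the copies of $t$ placed at $0$ and at $j$ conflict in at least $\eta n$ positions. This is impossible, because $z$ differs from each copy in fewer than $\eta n/2$ positions. So $j=0$. Then $d(c(v),c(w))<\eta$, and hence $v=w$. Thus $\Psi(\sigma^iz)=y_i$.

Suppose next that $w\in W_n(O\cap V)$, so that $c(w)=P'(w)$. We claim that there is no reading at $i$. Suppose $(j,v)$ is one. If $j\geq0$, the first $\ell$ positions of $[j,j+n)$ lie in $[0,n)$. If $j<0$, the last $\ell$ positions do. By (T1), $P'(w)$ has fewer than $\eta n$ non-zero letters on this segment. It therefore contains $0^m$ at least $\ell-m-m\eta n>bn/2$ times. This contradicts \eqref{zeros} for $P'$ and $\E_w$.

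Hence in this case $\Psi(\sigma^iz)=\Psi_0(\sigma^iz)$. The latter equals $\Psi_0(\sigma^i\pi_{P'}w^\infty)$ for all but $(2R+1)\eta n/2<\e n$ of the indices $i$ under consideration. By \eqref{nearV} for $P'$ and $\E_w$, this in turn equals $w_i$ for all but $\e n$ indices.

In both cases $\Psi$ makes at most $4\e n+2$ errors on the column over $y$. By \eqref{good}, the probability of error is at most $5\e+o(1)<6\e$.

Finally, if $y$ is good then $c(w)$ contains $u$ at least $pn$ times, by (T3) or by \eqref{nearV}. Passing from $c(w)$ to $z_{[0,n)}$ destroys fewer than $|u|\eta n<pn$ of these occurrences. By \eqref{good}, $Q_*\nu[u]>0$ for all $\nu\in F$.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}\label{pfprop}
Move $\mu$ slightly towards $\lambda$, and then replace it by a Markov measure of high order with the same marginals up to that order. This keeps $\mu$ in $\mathcal U$ and does not decrease its entropy. So we may assume that $\mu$ is ergodic and fully supported. Shrinking $\mathcal U$, we may also assume $\E_0\notin\mathcal U$.

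By (P1), the set
\[\mathscr O=\{P\in\mathscr P_0\colon P_*F\subset\mathcal U\}\]
is open in $\mathscr P_0$. It is non-empty by Lemmas~\ref{first} and \ref{correct}. For a word $u$ and $j\geq1$, let $\mathscr O(u,j)$ be the set of $P\in\mathscr O$ such that $\min_FP_*\nu[u]>0$ and
\[\max_{\nu\in F}\nu\{y\colon\Psi(\pi_Py)\neq y_0\}<2^{-j}\quad\text{for some continuous }\Psi\colon X\to B.\]
These sets are open by (P1), and dense in $\mathscr O$ by Lemma~\ref{generate}. By Baire's theorem some code $P$ belongs to all of them.

Let $\Psi_j$ be the corresponding decoders. By the Borel-Cantelli lemma, $\Psi_j(\pi_Py)=y_0$ for all large $j$, almost everywhere for every $\nu\in F$. So there is a single Borel map $\pi'\colon X\to Y$ with $\pi'\circ\pi_P={\rm id}$ almost everywhere for every $\nu\in F$. Hence $P_*$ is injective on $F$, and $\pi_P$ is an isomorphism from each $\nu\in F$ to $P_*\nu$. By (P1) and (P2), $P_*$ is an affine homeomorphism from $F$ onto a face. This face lies in $\mathcal U$, and its elements charge every cylinder. \qed

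\section{Proofs of the main results}
Section~\ref{FA} turns faces into sets of maximizing measures. Theorems~A, B and C are proved in Sections~\ref{pfA}, \ref{pfB} and \ref{pfC}. Section~\ref{two} concerns the case left undecided by Theorem~A.

\subsection{Functional analysis}\label{FA}
We use the following theorem of Edwards.

\begin{thm}[\cite{Edw65}; see {\cite[Theorem~II.3.10]{Alf71}}]\label{edw}
Let $u\leq v$ be real functions on a Choquet simplex, with $u$ convex and upper semicontinuous, and $v$ concave and lower semicontinuous. Then there is a continuous affine function $a$ with $u\leq a\leq v$.
\end{thm}

The next two lemmas are quantitative forms of arguments in \cite{IP84,Jen06}.

\begin{lemma}\label{sandwich}
Let $u,v$ be functions on $M(\Sigma_D)$ as in Theorem~\ref{edw}, with $0\leq u\leq v\leq r$ for some $r>0$. Then there is $g\in C(\Sigma_D)$ with $\|g\|\leq4r$ and $u\leq\hat g\leq v$.
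\end{lemma}
\begin{proof}
Take $a$ from Theorem~\ref{edw}. The functions $\hat g$ are uniformly dense among the continuous affine functions on $M(\Sigma_D)$. So there is $g_1$ with $|a-\hat g_1|\leq r/2$. The norm of $n^{-1}\sum_{i<n}g_1\circ\sigma^i$ tends to $\max|\hat g_1|\leq3r/2$. Replacing $g_1$ by such an average, we may assume $\|g_1\|\leq2r$. Repeat this with $a-\hat g_1$ and $r/2$, and so on. The sum of the resulting series satisfies $\hat g=a$ and $\|g\|\leq4r$.
\end{proof}

\begin{lemma}\label{expose}
Let $f\in C(\Sigma_D)$ and $\e>0$. Let $G\subset M(\Sigma_D)$ be a face on which $\hat f\geq\Lambda(f)-\e$. Then there is $g\in C(\Sigma_D)$ with $\|g-f\|\leq8\e$ and $\Mx(g)=G$.
\end{lemma}
\begin{proof}
Put $q=\Lambda(f)-\hat f\geq0$. Since $G$ is a closed face, $\mathbf 1_G$ and $q\mathbf 1_G$ are convex and upper semicontinuous. Lemma~\ref{sandwich} gives $g_1$, $g_2$ of norm at most $4\e$ with
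\[q\mathbf 1_G\leq\hat g_1\leq\min\{q,\e\},\qquad\e\dist(\cdot,G)\leq\hat g_2\leq\e(1-\mathbf 1_G).\]
For $g=f+g_1-g_2$ we have $\hat g=\Lambda(f)$ on $G$, and $\hat g<\Lambda(f)$ off $G$.
\end{proof}

\subsection{Proof of Theorem~A}\label{pfA}
If $g_j\to f$ and $\mu_j\in\Mx(g_j)$, then every limit point of $(\mu_j)$ lies in $\Mx(f)$. Hence $\mathscr C$ is closed and $\hx$ is upper semicontinuous. Since $\hx=h(F)$ on $\mathscr D_F$, we get $\hx\geq h(F)$ on $\overline{\mathscr D_F}$.

Conversely, let $f\in C(\Sigma_D)$ and $\e>0$. By the ergodic decomposition, $\Mx(f)$ contains an ergodic measure $\tilde\mu$ with $h(\tilde\mu)=\hx(f)$. Apply Lemma~\ref{trans} to $\tilde\mu$ and $\mathcal V=\{\hat f>\Lambda(f)-\e\}$, and then apply Proposition~\ref{main}. We obtain a number $h_0>0$ with $h_0\geq\hx(f)$ and the following property:
\begin{itemize}
\item[$(*)$] for every $k$-admissible face $F$ with $h(F)\leq h_0$, the set $\mathcal V$ contains a face that is isomorphic to $F$ and consists of fully supported measures.
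\end{itemize}
By Lemma~\ref{expose}, for each such $F$ the set $\mathscr D_F$ has an element within $8\e$ of $f$. This proves (a).

Suppose $\mathscr D_F\neq\emptyset$. Then (A1) holds, because fully supported measures on $\Sigma_D$ are not $CO$-measures. Condition (A2) is clear. The ergodic measures of entropy $\log k$ in $F$ correspond to a subset of $\{\lambda_\alpha,\lambda_\beta\}$. If there is at most one of them, then (A3) holds. If there are two, then $\mathscr D_F\subset\mathscr C$. This proves (b).

The last assertion follows from (a) and (b), since $\mathscr C$ is nowhere dense and $\hx(\mathbf 1_{[\alpha_1]})=0$. \qed

\subsection{Proof of Theorem~B}\label{pfB}
(a) The map $f\mapsto\Mx(f)$ is upper semicontinuous. So the set $\mathscr R$ of functions with a unique maximizing measure $\mu_f$ is a $G_\delta$, and $f\mapsto\mu_f$ is continuous on $\mathscr R$.

Each of the four properties defines a $G_\delta$ subset of $M(\Sigma_D)$. This is clear for full support and zero entropy. Weak mixing means that $\mu\times\mu$ is ergodic, and rigidity means that $\liminf_{n\to\infty}\mu\{x_0\neq x_n\}=0$. Hence the functions described in (a) form a $G_\delta$ set.

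There is a non-atomic system that is weakly mixing, rigid and of zero entropy; a generic automorphism is one \cite{Nad98}. By \cite{Kri70} it is isomorphic to a measure $\nu$ on a full shift. Our $G_\delta$ set contains $\mathscr D_{\{\nu\}}$, which is dense by Theorem~A.

\smallskip
(b) We use the following lemma.

\begin{lemma}\label{bern}
Let $Z$ be a non-empty compact metric space and let $e\colon Z\to(0,\log k]$ be continuous. There is a topological embedding $z\mapsto\nu_z$ of $Z$ into the invariant measures of a full shift such that each $\nu_z$ is Bernoulli of entropy $e(z)$.
\end{lemma}
\begin{proof}
Regard $Z$ as a subset of $[0,1]^{\mathbb N}$. Let $(U_i)_{i\in\Z}$ be independent and uniform on $[0,1]$, and fix a small $r>0$. If $U_i\geq r$, put $y_i=0$. If $U_i<r$, let $j\geq1$ be least with $U_{i+j}<r$; put $y_i=2$ if $U_i<rz_j$, and $y_i=1$ otherwise.

The law $\omega_z$ of $(y_i)$ is a factor of an i.i.d.\ process, so it is Bernoulli. It determines $z$, because $z_j$ is the conditional probability of the letter $2$ at a non-zero site whose next non-zero site is at distance $j$. If $z'\to z$, the probability that the two processes differ at $0$ tends to zero. So $\omega_z$ and $h(\omega_z)$ are continuous in $z$. For small $r$ we have $h(\omega_z)<\min e$ for all $z$.

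Let $\nu_z$ be the product of $\omega_z$ with an i.i.d.\ measure on $X$ of entropy $e(z)-h(\omega_z)$. We take its probability vector on the segment from a vertex of the probability simplex to the center, so that it depends continuously on $z$.
\end{proof}

Given $f$ and $\e$, take $h_0$ as in $(*)$. Apply Lemma~\ref{bern} with a constant $e<h_0$. By (F2), the closed convex hull $F$ of the $\nu_z$ is a face, and its ergodic measures are exactly the $\nu_z$. It is $k$-admissible with $h(F)<h_0$. So $\mathscr D_F$ has an element within $8\e$ of $f$, which proves (b).

In the same way, Theorem~A(a) realizes the Bernoulli family of Lemma~\ref{bern} near every $f$ with $\hx(f)\geq\max e$, whenever $e$ takes the value $\log k$ at most once.

\smallskip
(c) By (b) with $Z$ a point, there are $f_0\in\mathscr U$ and a fully supported Bernoulli measure $\mu$ with $\Mx(f_0)=\{\mu\}$. The set $\mathscr S=\{f\in\mathscr U\cap\mathscr R\colon\mu_f=\mu\}$ is Borel. Choose $r>0$ such that $\mathscr U$ contains the closed ball of radius $9r$ about $f_0$.

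Every compactly supported probability measure on $C(\Sigma_D)$ charges a compact set of diameter at most $r$. So it suffices to show that $\mathscr S$ contains a translate of each non-empty compact subset $\mathcal K$ of the closed ball of radius $r$ about $0$. The function
\[u(\nu)=\max_{\varphi\in\mathcal K}|\hat\varphi(\nu)-\hat\varphi(\mu)|\]
is continuous and convex, and $u\leq2r(1-\mathbf 1_{\{\mu\}})$. Since $\{\mu\}$ is a face, Lemma~\ref{sandwich} gives $g$ with $\|g\|\leq8r$, $\hat g\geq u$ and $\hat g(\mu)=0$. Then $\mu$ maximizes $\varphi-g$ for every $\varphi\in\mathcal K$. Hence $f_0-g+\mathcal K\subset\mathscr S$. \qed

\subsection{Proof of Theorem~C}\label{pfC}
A fully supported measure on $X$ is not a $CO$-measure, and $\lambda$ is the only measure on $X$ of entropy at least $\log k$. So $k$-admissibility is necessary. The remaining assertions are Proposition~\ref{main}. \qed

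\subsection{Faces with two ergodic measures of maximal entropy}\label{two}
The obstruction below is the failure of entropy approachability for the Dyck shift, which was studied in \cite{TY22}.

\begin{prop}
There are faces $F$, $F'$ and a bijection between their sets of ergodic measures such that:
\begin{itemize}
\item[(a)] corresponding measures are isomorphic and Bernoulli;
\item[(b)] in each face two ergodic measures have entropy $\log k$, and all the others have smaller entropy;
\item[(c)] $\mathscr D_F=\emptyset$ and $\overline{\mathscr D_{F'}}=\mathscr C$.
\end{itemize}
\end{prop}
\begin{proof}
For large $j$, let $m_j$ be the stationary Markov measure on $\{+,-\}^\Z$ that changes state with probability $1/j$. Let $m_j'$ be the i.i.d.\ measure that gives the symbol $-$ probability $1/j$. These two measures have the same entropy $e_j$, and $e_j\to0$. Let $p_j$ be an i.i.d.\ measure on $X$ of entropy $\log k-2e_j$, so that $p_j\to\lambda$. Put
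\[\nu_\pm=\lambda\times\E_\pm,\qquad\nu_j=p_j\times m_j,\qquad\nu_j'=p_j\times m_j'.\]
Then $\nu_j\to(\nu_++\nu_-)/2$ and $\nu_j'\to\nu_+$.

Let $F$ be the closed convex hull of $\nu_+$, $\nu_-$ and the $\nu_j$. Define $F'$ in the same way with the $\nu_j'$. Each of these sets consists of the countable convex combinations of the listed measures, so it is a face by (F2). Statements (a) and (b) follow.

A copy of $F$ in $M(\Sigma_D)$ would give ergodic measures $\mu_j\to(\lambda_\alpha+\lambda_\beta)/2$ with $h(\mu_j)\to\log k$. Along a subsequence, the $\mu_j$ are lifts from the same $\Sigma_\gamma$. Then $h(\phi_{\gamma*}\mu_j)\to\log k$, so $\phi_{\gamma*}\mu_j$ tends to the uniform measure. By Lemma~\ref{lift}(b), the limit of the $\mu_j$ is $\lambda_\gamma$, a contradiction. Thus $\mathscr D_F=\emptyset$.

Let $f\in\mathscr C$ and $\e>0$. The face spanned by $\nu_+$ and the $\nu_j'$ is $k$-admissible. By $(*)$, it has a copy $G$ of fully supported measures in the convex set $\{\hat f>\Lambda(f)-\e\}$. The face $G$ contains exactly one of $\lambda_\alpha$, $\lambda_\beta$. The convex hull of $G$ and the other one is a face isomorphic to $F'$. It lies in the same convex set and consists of fully supported measures. Lemma~\ref{expose} gives $f\in\overline{\mathscr D_{F'}}$. The reverse inclusion is Theorem~A(b).
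\end{proof}

\end{document}
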